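\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\sfl}{\mathrm{sf}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\title[Fermi cycles of Weyl semimetals]
{Fermi cycles and the homological bulk-edge correspondence for general Weyl semimetals}
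\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Fermi arcs of a three-dimensional Weyl semimetal are expected to represent the relative homology class obtained from the bulk Chern class by Poincar\'e duality and the surface projection. Gomi gave this expectation a precise form and proved it for a family of two-band models. We prove it for every Weyl semimetal with a real analytic Hamiltonian, with any number of bands, any analytic and exponentially localized boundary term, and no transversality assumption. The Fermi set is semianalytic, even at the projected Weyl points, and the local spectral flow makes it the carrier of a canonical cycle. For continuous Hamiltonians, the correspondence holds if and only if the Fermi set is locally connected, and it fails for a smooth two-band model. We also prove a converse, which determines the closed sets that become Fermi sets under boundary terms of bounded rank.
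\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

\subsection{Weyl semimetals and Fermi arcs}

The bulk energy gap of a \textit{Weyl semimetal} closes at finitely many quasi-momenta. Its surface carries states of zero energy along curves, the \textit{Fermi arcs}, which join the projections of these quasi-momenta \cite{AMV}. The bulk-edge correspondence should say which curves the bulk forces, and which it permits.

We work with tight-binding models. Write the points of $T^3 = T^2 \times S^1$ as $(k, \theta)$, where $S^1 = \R/2\pi\Z$, and let $\pi : T^3 \to T^2$ be the projection. A \textit{bulk Hamiltonian} is a continuous map $\hat{H} : T^3 \to \Herm(\C^r)$ to the Hermitian matrices of size $r$. We put
$$
W = \{ (k, \theta) \in T^3 \mid \det \hat{H}(k, \theta) = 0 \}, \qquad P = \pi(W).
$$
When $W$ is finite, its elements are the \textit{Weyl points}. Let $h_n(k)$ be the Fourier coefficients in $\hat{H}(k, \theta) \sim \sum_n h_n(k) e^{in\theta}$. The \textit{edge Hamiltonian} with the Dirichlet condition is the Toeplitz operator
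$$
(H^\sharp(k)\psi)(m) = \sum_{n \ge 0} h_{m-n}(k) \psi(n)
$$
on $\cH = L^2(\N, \C^r)$, where $\N = \{0, 1, \ldots\}$ labels the layers of the half-space. To allow other surfaces, we call a norm continuous family $K = \{ K(k) \}_{k \in T^2}$ of compact self-adjoint operators on $\cH$ a \textit{boundary term}, and put
\begin{gather*}
H^\sharp_K(k) = H^\sharp(k) + K(k), \qquad d_K(k) = \dim \Ker H^\sharp_K(k), \\
F_K = \{ k \in T^2 \mid 0 \in \sigma(H^\sharp_K(k)) \}.
\end{gather*}
The operator $H^\sharp_K(k)$ is Fredholm exactly when $k \notin P$ \cite{G-K}. Hence $F_K$ is a closed set containing $P$. It need not consist of arcs, so we call it the \textit{Fermi set}.

The negative eigenspaces of $\hat{H}$ form the Bloch bundle $E_{\hat{H}}$ on $T^3 \backslash W$. If $W$ and $P$ are subcomplexes of triangulations, for instance if $W$ is finite, then the Poincar\'e duality $\PD : H^2(T^3 \backslash W) \to H_1(T^3, W)$ defines the \textit{bulk class}
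$$
\cB(\hat{H}) = \pi_* \PD(c_1(E_{\hat{H}})) \in H_1(T^2, P).
$$
If $W$ is finite, the \textit{charge} $q(w)$ of $w \in P$ is the Chern number of $E_{\hat{H}}$ on $\partial D \times S^1$, where $D$ is a small disk around $w$. It is the total chirality of the Weyl points over $w$.

\subsection{Homological bulk-edge correspondence}

Mathai and Thiang \cite{M-T1, M-T2} proposed that the Fermi arcs represent $\cB(\hat{H})$. Thiang \cite{Th1, Th2} supported this proposal by spectral flow, and Gomi \cite[Claim 1.1]{G} formulated it as three statements. The first two ask for a class which is defined by the edge spectrum and equals $\cB(\hat{H})$. They hold in general, the class being dual to minus the spectral flow \cite[Proposition 3.11]{G}. The third statement concerns the Fermi set itself. It was put forward for two bands and $K = 0$, under assumptions to be found, and reads as follows in our notation.

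\begin{claim} \label{claim}
Suppose that $W$ is finite. There are finitely many paths $f_i : [0, 1] \to T^2$, each of which is closed or has both ends in $P$, such that
$$
F_K = \bigcup_i f_i([0, 1]), \qquad \cB(\hat{H}) = \sum_i [f_i].
$$
\end{claim}

The main theorem of \cite{G} establishes this for $K = 0$ and
\begin{equation} \label{eq:model}
\hat{H}(k, \theta) =
\begin{pmatrix} b(k) & a(k) + e^{i\theta} \\ a(k) + e^{-i\theta} & -b(k) \end{pmatrix},
\end{equation}
where the smooth functions $a, b : T^2 \to \R$ satisfy four conditions of finiteness and transversality. The proof relies on solving the edge problem exactly.

To our knowledge, this has remained the most general case in which Claim \ref{claim} is proved. Cibotaru \cite{Ci} localizes the odd Chern character of smooth self-adjoint Fredholm families in general position, and Horie \cite{Ho} expresses it as a signed count of isolated zero modes. Douwes and St{\aa}lhammar \cite{D-S} extend the homological description to non-orientable Brillouin zones. These works do not address the two difficulties in Claim \ref{claim}: eigenvalues may cross and branch, and the edge Hamiltonian stops being Fredholm at the very points where the arcs should end.

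\subsection{Main result}

Our first theorem is proved under the following assumption.

\begin{assumption} \label{assumption}
\mbox{}
\begin{enumerate}
\item[(a)] $\hat{H}$ is real analytic.
\item[(b)] $W$ contains no circle $\{ k \} \times S^1$.
\item[(c)] The $r \times r$ blocks $K_{mn}(k)$ of $K(k)$ extend holomorphically to a common complex neighbourhood of $T^2$, on which $\lVert K_{mn}(k) \rVert \le C \kappa^{m+n}$ for some $C > 0$ and $0 < \kappa < 1$.
\end{enumerate}
\end{assumption}

Condition (a) means that the hopping decays exponentially. Conditions (a) and (c) hold for all models of finite range, with all periodic surface modifications of finite range. Condition (b) is automatic if $W$ is finite. It also admits nodal lines and bulk Fermi surfaces, which occur when the cones are overtilted or the Fermi level is shifted.

A triangulation of $T^2$ is called \textit{adapted} to $K$ if $P$ is a subcomplex and $d_K$ is constant on each open simplex not contained in $P$. For an oriented edge $e \not\subset P$ of such a triangulation, let $\mu_K(e) \in \Z$ be minus the spectral flow of $H^\sharp_K$ along a short path crossing $e$ from right to left. We call
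$$
f(H^\sharp_K) = \sum_{e \not\subset P} \mu_K(e)\, e
$$
the \textit{Fermi cycle} (see \S\S\ref{subsec:Fermi_cycle}).

\begin{thm} \label{thm:analytic}
Under Assumption \ref{assumption}, the following holds.
\begin{enumerate}
\item The sets $P$ and $F_K$ are semianalytic, and $T^2$ has a triangulation adapted to $K$.
\item The chain $f(H^\sharp_K)$ is a cycle relative to $P$, is contained in $F_K$, and represents $\cB(\hat{H})$. Moreover $\lvert \mu_K(e) \rvert \le d_K$ on the interior of $e$.
\item If $W$ is finite, then Claim \ref{claim} holds, and $F_K$ is either a finite graph or the whole of $T^2$. The Fermi cycle is a sum, without cancellation, of closed curves and of arcs going from points of positive charge to points of negative charge. Exactly $\lvert q(w) \rvert$ of these arcs have an end at $w \in P$.
\end{enumerate}
\end{thm}

The paths in Claim \ref{claim} are allowed to retrace themselves. Theorem \ref{thm:analytic} (2) is therefore the more precise statement, since it reads the orientation and multiplicity of every arc from the spectrum near that arc.

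Without analyticity, we find the exact condition for Claim \ref{claim}.

\begin{thm} \label{thm:continuous}
Let $\hat{H}$ be continuous with $W$ finite, and let $K$ be any boundary term.
\begin{enumerate}
\item Every open neighbourhood of $F_K$ contains a relative cycle representing $\cB(\hat{H})$. The charges in each connected component of $F_K$ add up to zero.
\item Claim \ref{claim} holds if and only if $F_K$ is locally connected.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{G}, and shows that its conditions (b) and (d) can be dropped. Indeed, its conditions (a) and (c) already make $F_0$ a finite union of images of paths \cite[Lemmas 3.13, 3.14]{G}. Some condition is needed: in \S\S\ref{subsec:example} we give a $C^\infty$ model of the form \eqref{eq:model} whose two non-degenerate Weyl points project to points joined by no path in $F_0$.

It is known from models that a change of the surface can reconnect the Fermi arcs \cite{D-R, M-T2}. Our last theorem determines how far this freedom goes. We say that $K$ has \textit{bounded rank} if $\sup_k \rank K(k) < \infty$.

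\begin{thm} \label{thm:converse}
Let $\hat{H}$ be continuous, and $S \subset T^2$ a closed set containing $P$.
\begin{enumerate}
\item There is a boundary term $K$ of bounded rank with $F_K = S$ if and only if
$$
\sup_{k \notin S} d_0(k) < \infty, \qquad
\sup_{\gamma} \lvert \sfl(H^\sharp \circ \gamma) \rvert < \infty,
$$
where $\sfl$ is the spectral flow and $\gamma$ runs over all paths in $T^2 \backslash S$.
\item Suppose that Assumption \ref{assumption} (a), (b) hold and $S$ is semianalytic. There is a boundary term $K$ with $F_K = S$ if and only if $\cB(\hat{H})$ lies in the image of $H_1(S, P)$.
\item In the situation of (2), suppose that $S \backslash P$ has no interior point. Take a triangulation adapted to $K = 0$ in which $S$ is a subcomplex. Then every simplicial cycle in $S$ relative to $P$ which represents $\cB(\hat{H})$ is the Fermi cycle of a boundary term $K$ with $F_K = S$.
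\end{enumerate}
In each case $K$ can be chosen to have bounded rank, to be smooth if $\hat{H}$ is smooth, and to be supported on finitely many layers if $h_n = 0$ for large $\lvert n \rvert$.
\end{thm}

Thus, among semianalytic configurations of arcs, the homology class is the only constraint that the bulk imposes. The boundary terms which we construct produce degenerate zero modes on $S$. We do not claim that they can be chosen analytic, or with simple zero modes.

As an illustration of Theorem \ref{thm:analytic}, take $K = 0$ and
$$
a = 2 + \cos k_x + \cos k_y, \qquad b = \sin k_x \sin k_y
$$
in \eqref{eq:model}. There are four Weyl points, and the Fermi set is the cross
$$
F_0 = ([\pi/2, 3\pi/2] \times \{ \pi \}) \cup (\{ \pi \} \times [\pi/2, 3\pi/2]).
$$
The function $b$ is critical at the centre, so this model is outside the assumptions of \cite{G}. In the Fermi cycle, the horizontal arms point to the centre and the vertical arms point away from it, all with multiplicity one.

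\bigskip

The plan is as follows. In \S\ref{sec:spectral_flow} we collect the properties of the spectral flow and its known relation to the bulk class. In \S\ref{sec:correspondence} we prove Theorems \ref{thm:continuous} and \ref{thm:analytic}, assuming one result on the edge spectrum. In \S\ref{sec:realization} we prove Theorem \ref{thm:converse} and give examples. The postponed result, which is the analytic core of the paper, is proved in \S\ref{sec:spectral_analysis}. All homology and cohomology groups have integer coefficients.

\section{Spectral flow and the bulk class}
\label{sec:spectral_flow}

\subsection{Summary of spectral flow}

We need the spectral flow of paths whose end points may have kernels, so we recall the definition of Phillips \cite{Phi}. Let $A_0$ be a bounded self-adjoint Fredholm operator, and choose $a > 0$ with $\sigma(A_0) \cap [-a, a] \subset \{ 0 \}$. For self-adjoint $A$ in a small ball $O$ around $A_0$, the spectral projection of $A$ for $[-a, a]$ is continuous in $A$ and has rank $\dim \Ker A_0$. Let $\nu_O(A)$ be the number of eigenvalues of $A$ in $[-a, 0)$, with multiplicity. Then
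\begin{equation} \label{eq:local_bound}
0 \le \nu_O(A) \le \dim \Ker A_0,
\end{equation}
and the difference of two such functions is locally constant. If a norm continuous path $A_t$ of self-adjoint Fredholm operators lies in such a ball $O_i$ for $t \in [t_{i-1}, t_i]$, where $0 = t_0 < \cdots < t_\ell = 1$, then
$$
\sfl(A_t) = \sum_{i} \big( \nu_{O_i}(A_{t_{i-1}}) - \nu_{O_i}(A_{t_i}) \big).
$$
This integer is independent of the choices. It is additive under concatenations and direct sums, and invariant under homotopies with fixed ends \cite{Phi}.

For a compact self-adjoint operator $K$, let $\delta(A, K)$ be the spectral flow of $s \mapsto A + sK$, $s \in [0, 1]$. By convexity, any other path from $A$ to $A + K$ through compact perturbations of $A$ has the same spectral flow.

\begin{lem} \label{lem:sf}
The following holds.
\begin{enumerate}
\item[(a)] If $\dim \Ker A_t$ is constant, then $\sfl(A_t) = 0$.
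\item[(b)] If $K_t$ is a path of compact self-adjoint operators, then
$$
\sfl(A_t + K_t) - \sfl(A_t) = \delta(A_1, K_1) - \delta(A_0, K_0).
$$
\item[(c)] $\lvert \delta(A, K) \rvert \le \rank K$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\nu_O$ is lower semicontinuous, and $\nu_O + \dim \Ker$ is upper semicontinuous. This gives (a). Homotopy invariance applied to $A_t + sK_t$ gives (b).

For (c), we may assume that $K$ has finite rank. For small $\varepsilon > 0$, the paths $A + s\varepsilon$ and $A + K + s\varepsilon$ have no spectral flow and end at invertible operators. So we may assume that $A$ and $A + K$ are invertible. For $s > 0$, the space $\Ker(A + sK)$ is the eigenspace of $A^{-1}K$ for the eigenvalue $-1/s$. Hence $\sum_s \dim \Ker (A + sK) \le \rank K$. By \eqref{eq:local_bound}, each of the finitely many $s$ with a non-trivial kernel contributes at most $\dim \Ker(A + sK)$ in absolute value.
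\end{proof}

\subsection{The bulk class and intersection numbers}

Let $Q$ be a subcomplex of a triangulation of $T^2$. The duality $H_1(T^2, Q) \cong H^1(T^2 \backslash Q)$ is given by the intersection numbers $x \cdot \gamma$ of $x \in H_1(T^2, Q)$ with loops $\gamma$ in $T^2 \backslash Q$ (see \cite[\S 70]{Mun} and \cite[VIII.13]{Dold}). Since $H^1 = \mathrm{Hom}(H_1, \Z)$, these numbers determine $x$. A crossing counts as $+1$ if $\gamma$ passes from the right of $x$ to its left. In $T^3$, a curve meets a surface positively if its tangent, followed by a positive basis for the surface, is a positive basis.

We also use the bulk-edge correspondence for Chern insulators, in the form of \cite[Proposition 2.3]{G}: for a continuous map from $S^1 \times S^1$ to the invertible Hermitian matrices, the Chern number of the Bloch bundle is minus the spectral flow of the associated loop of Toeplitz operators. (For definite matrices both sides vanish.) The sign of $c_1$ is that of \cite{G}. The opposite convention replaces $\cB(\hat{H})$ by $-\cB(\hat{H})$.

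The next proposition is essentially in \cite{G, Th1}.

\begin{prop} \label{prop:duality}
Suppose that $W$ and $P$ are subcomplexes of triangulations. For any boundary term $K$ and any loop $\gamma$ in $T^2 \backslash P$, we have
$$
\cB(\hat{H}) \cdot \gamma = - \sfl(H^\sharp_K \circ \gamma).
$$
\end{prop}

\begin{proof}
The torus $\gamma \times S^1$ lies in $T^3 \backslash W$, and the projection formula gives
$$
\cB(\hat{H}) \cdot \gamma = \PD(c_1(E_{\hat{H}})) \cdot (\gamma \times S^1) = \langle c_1(E_{\hat{H}}), \gamma \times S^1 \rangle = - \sfl(H^\sharp \circ \gamma).
$$
By Lemma \ref{lem:sf} (b), adding $K$ does not change the spectral flow of a loop.
\end{proof}

If $W$ is finite, a path leaving $w \in P$ meets a small anticlockwise circle around $w$ positively. Therefore
\begin{equation} \label{eq:boundary}
\partial \cB(\hat{H}) = - \sum_{w \in P} q(w)\, w \in H_0(P).
\end{equation}

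\begin{lem} \label{lem:support}
In the situation of Proposition \ref{prop:duality}, let $Q$ be a subcomplex of a triangulation of $T^2$ with $F_K \subset Q$. Then $\cB(\hat{H})$ lies in the image of $H_1(Q, P)$.
\end{lem}

\begin{proof}
The operator $H^\sharp_K$ is invertible on $T^2 \backslash Q$. By Proposition \ref{prop:duality}, the image of $\cB(\hat{H})$ in $H_1(T^2, Q)$ has zero intersection number with every loop in $T^2 \backslash Q$, and so vanishes. The exact sequence of the triple $(T^2, Q, P)$ completes the proof.
\end{proof}

\section{Homological bulk-edge correspondence}
\label{sec:correspondence}

\subsection{Continuous Hamiltonians}

We use two classical facts about a compact locally connected metric space \cite[Chapter VIII]{Nad}. It is locally path connected, and each of its finitely many components is the image of a path (the Hahn--Mazurkiewicz theorem). We give $T^2$ the flat metric, in which balls of radius less than $\pi$ are disks.

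\begin{lem} \label{lem:pushing}
Let $F \subset T^2$ be a compact locally connected set containing the finite set $P$. Then $F$ has an open neighbourhood $V$ such that $H_1(V, P)$ and $H_1(F, P)$ have the same image in $H_1(T^2, P)$.
\end{lem}

\begin{proof}
By local path connectedness and compactness, there is $0 < \varepsilon < 1$ such that any two points of $F$ at distance less than $\varepsilon$ are joined by a path in $F$ of diameter less than $1$. Let $V$ be the open $\varepsilon/3$-neighbourhood of $F$.

A class in $H_1(V, P)$ is a sum of classes of loops and of paths with ends in $P$. Let $c$ be one of them, and divide it at points $x_0, \ldots, x_\ell$ into pieces of diameter less than $\varepsilon/3$. Choose $y_i \in F$ at distance less than $\varepsilon/3$ from $x_i$. We take $y_0 = y_\ell$ if $c$ is a loop, and $y_0 = x_0$, $y_\ell = x_\ell$ otherwise. Join $y_{i-1}$ to $y_i$ by a path in $F$ of diameter less than $1$. This path, the $i$th piece of $c$, and the segments $x_{i-1}y_{i-1}$ and $x_iy_i$ lie in the ball of radius $2$ around $x_{i-1}$. So they form a contractible loop in $T^2$. Hence the concatenation of the new paths has the same class as $c$ in $H_1(T^2, P)$.
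\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuous}]
(1) Let $V$ be an open neighbourhood of $F_K$. A sufficiently fine triangulation has a subcomplex $Q$ with $F_K \subset Q \subset V$, so Lemma \ref{lem:support} gives the first assertion.

Let $F'$ be a component of $F_K$. As $F_K$ is compact, $F'$ is the intersection of the open and closed subsets of $F_K$ containing it. Since $P$ is finite, one of them, say $F''$, satisfies $F'' \cap P = F' \cap P$. Take disjoint open sets $V_1 \supset F''$ and $V_2 \supset F_K \backslash F''$, and represent $\cB(\hat{H})$ by a relative cycle in $V_1 \cup V_2$. By \eqref{eq:boundary}, its part in $V_1$ has the boundary $-\sum_{w \in F' \cap P} q(w) w$. The coefficients of a boundary add up to zero.

(2) If Claim \ref{claim} holds, then $F_K$ is a continuous image of a finite disjoint union of compact intervals. Being Hausdorff, it is locally connected.

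Conversely, let $F_K$ be locally connected. By (1) and Lemma \ref{lem:pushing}, $\cB(\hat{H})$ is a sum of classes of loops in $F_K$ and of paths in $F_K$ with ends in $P$. For each component of $F_K$, take a path onto it and follow this by its reverse. These finitely many loops have trivial classes and cover $F_K$. Adding them to the list proves Claim \ref{claim}.
\end{proof}

\subsection{The Fermi cycle}
\label{subsec:Fermi_cycle}

Fix a triangulation adapted to $K$. The set $F_K$ is closed and is a union of open simplices, so it is a subcomplex.

Let $e \not\subset P$ be an oriented edge. The interiors of $e$ and of the two adjacent triangles form an open disk disjoint from $P$. Let $e^*$ be a path in this disk from the triangle on the right of $e$ to the triangle on its left.

\begin{dfn} \label{dfn:Fermi_cycle}
We put $\mu_K(e) = - \sfl(H^\sharp_K \circ e^*)$ and $f(H^\sharp_K) = \sum_{e \not\subset P} \mu_K(e)\, e$.
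\end{dfn}

By homotopy invariance and Lemma \ref{lem:sf} (a), the integer $\mu_K(e)$ is independent of $e^*$. It is therefore determined by $H^\sharp_K$ near any one interior point of $e$. Reversing $e$ changes its sign, so $f(H^\sharp_K)$ does not depend on the orientations of the edges. A subdivision of the triangulation only subdivides $f(H^\sharp_K)$. For the models of \cite{G}, the same sign rule gives the cycle of \cite[Definition 3.17]{G}.

\begin{prop} \label{prop:Fermi_cycle}
Suppose that $W$ is a subcomplex of a triangulation of $T^3$, and that $T^2$ has a triangulation adapted to $K$. Then the conclusions of Theorem \ref{thm:analytic} (2) hold.
\end{prop}

\begin{proof}
Let $x$ be an interior point of $e$. We may take $e^*$ so short that $H^\sharp_K \circ e^*$ lies in one ball $O$ around $H^\sharp_K(x)$. Then \eqref{eq:local_bound} gives $\lvert \mu_K(e) \rvert \le d_K(x)$. In particular, $\mu_K(e) = 0$ unless $e \subset F_K$.

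Let $v \notin P$ be a vertex, and orient the edges at $v$ away from it. The paths $e^*$ for these edges can be chosen to form a loop around $v$. This loop is contractible in the open star of $v$, which is disjoint from $P$. So the $\mu_K(e)$ add up to zero, and $v$ does not occur in $\partial f(H^\sharp_K)$. Thus $f(H^\sharp_K)$ is a cycle relative to $P$.

Every loop $\gamma$ in $T^2 \backslash P$ is homotopic there to a concatenation $e_1^* \cdots e_\ell^*$ for oriented edges $e_i \not\subset P$, or to a constant loop. Hence
$$
[f(H^\sharp_K)] \cdot \gamma = \sum_i \mu_K(e_i) = - \sfl(H^\sharp_K \circ \gamma) = \cB(\hat{H}) \cdot \gamma
$$
by Proposition \ref{prop:duality}. As intersection numbers determine the class, we obtain $[f(H^\sharp_K)] = \cB(\hat{H})$.
\end{proof}

\subsection{Analytic Hamiltonians}

Recall that a subset of a real analytic manifold is \textit{semianalytic} if, near every point of the manifold, it is a finite Boolean combination of sets $\{ g > 0 \}$ and $\{ g = 0 \}$ with $g$ real analytic. By a theorem of {\L}ojasiewicz \cite{Loj}, given finitely many semianalytic subsets of a compact real analytic manifold, there is a triangulation in which each of them is a union of open simplices.

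\begin{prop} \label{prop:semianalytic}
Under Assumption \ref{assumption}, the following holds.
\begin{enumerate}
\item[(a)] The function $d_K$ is bounded on $T^2 \backslash P$.
\item[(b)] The sets $P$ and $\{ k \in T^2 \backslash P \mid d_K(k) \ge j \}$, $j \ge 1$, are semianalytic in $T^2$.
\item[(c)] If $P$ is finite and $F_K$ has an interior point, then $F_K = T^2$.
\end{enumerate}
\end{prop}

The content of (b) lies at the points of $P$. Away from $P$ it follows from analytic perturbation theory, but that theory does not prevent infinitely many arcs from accumulating at $P$. We postpone the proof to \S\ref{sec:spectral_analysis}.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
By Proposition \ref{prop:semianalytic}, the sets listed in its part (b) are semianalytic, and only finitely many are non-empty. The set $F_K$ is their union, and a triangulation compatible with them is adapted to $K$. This proves (1). The analytic set $W$ is also a subcomplex of a triangulation, so (2) follows from Proposition \ref{prop:Fermi_cycle}.

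Let $W$ be finite. A finite complex is locally connected, so Claim \ref{claim} follows from Theorem \ref{thm:continuous}. By Proposition \ref{prop:semianalytic} (c), $F_K$ contains no triangle unless it is $T^2$.

Orient the edges so that $\mu_K(e) \ge 0$, and replace each $e$ by $\mu_K(e)$ copies. By (2) and \eqref{eq:boundary}, in the resulting directed graph the number of outgoing edges minus that of incoming edges is $q(w)$ at $w \in P$, and $0$ at the other vertices. Remove directed simple closed curves until none is left. If edges remain, a maximal directed path goes from a vertex with no incoming edge to a vertex with no outgoing edge. These vertices have positive and negative remaining charge, respectively. Removing the path moves both charges one step toward zero. Repeating this gives the decomposition in (3).
\end{proof}

\section{Realization of Fermi sets}
\label{sec:realization}

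\subsection{Bordered operators}

Let $S \supset P$ be a closed set, and put $U = T^2 \backslash S$. We call $\nu : U \to \Z$ an \textit{index function} if
$$
\sfl(H^\sharp \circ \gamma) = \nu(\gamma(0)) - \nu(\gamma(1))
$$
for every path $\gamma$ in $U$. It plays the role of the number of negative eigenvalues of $H^\sharp$, which is usually infinite.

\begin{prop} \label{prop:realization}
Suppose that $d_0$ is bounded on $U$, and let $\nu$ be a bounded index function. Then there are $N \ge 1$ and a boundary term $K$ such that:
\begin{enumerate}
\item[(a)] $F_K = S$, and $d_K = N + d_0$ on $S$.
\item[(b)] For every path $\gamma$ in $T^2 \backslash P$ with ends in $U$,
$$
\sfl(H^\sharp_K \circ \gamma) = \sfl(H^\sharp \circ \gamma) + \nu(\gamma(1)) - \nu(\gamma(0)).
$$
\item[(c)] $K$ has the properties in the last sentence of Theorem \ref{thm:converse}.
\end{enumerate}
\end{prop}

The idea is to detach the first layers of the half-space and to couple them back so as to remove all zero modes over $U$. The coupling is then switched off on $S$. Bordering an operator in this way is the device known as a Grushin problem \cite{S-Z}. Over a compact parameter space, the removal of zero modes by perturbations of finite rank goes back to the spectral sections of Melrose and Piazza \cite{M-P}. Here $U$ is not compact, and we have to keep the rank bounded as we approach $S$.

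Adding a constant to $\nu$, we choose an integer $m$ with
\begin{equation} \label{eq:bounds}
0 \le \nu \le \nu + d_0 \le m \quad \text{on } U.
\end{equation}
Let $N > m$ be a multiple of $r$. Let $\cL$ be the Banach space of all bounded operators $\cH \to \C^N$, with one exception: if $h_n = 0$ for $\lvert n \rvert > L$, we let $\cL$ consist of the operators which depend only on $\psi(0), \ldots, \psi(L-1)$.

In both cases, the restriction $\cL \to \mathrm{Hom}(\Ker H^\sharp(k), \C^N)$ is surjective for $k \in U$. In the first case this is clear. In the second, suppose that $\psi \in \Ker H^\sharp(k)$ vanishes on the first $L$ layers. Its extension by zero to $\Z$ is annihilated by the convolution with $(h_n(k))$. This convolution is invertible because $k \notin P$, so $\psi = 0$, and surjectivity follows.

Put $X = \cL \times \Herm(\C^N)$. For $k \in U$ and $(B, M) \in X$, we define
$$
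\cA(k, B, M) = \begin{pmatrix} M & B \\ B^* & H^\sharp(k) \end{pmatrix}
$$
on $\C^N \oplus \cH$. Let $j(k, B, M)$ be minus the spectral flow of the segment from $1 \oplus H^\sharp(k)$ to $\cA(k, B, M)$, and let
$$
\cO = \{ (k, B, M) \in U \times X \mid \cA(k, B, M) \text{ is invertible},\ \nu(k) + j(k, B, M) = m \}.
$$

\begin{lem} \label{lem:fibre}
The set $\cO$ is open in $U \times X$. Its fibre $\cO_k \subset X$ over each $k \in U$ is non-empty, path connected and simply connected.
\end{lem}

\begin{proof}
Consider a path $(k_t, B_t, M_t)$ along which $\cA$ is invertible, and let $j_t$ be the value of $j$ on it. Lemma \ref{lem:sf} (b), with $A_t = 1 \oplus H^\sharp(k_t)$, gives $0 - (\nu(k_0) - \nu(k_1)) = j_0 - j_1$. So $\nu + j$ is locally constant on the open set where $\cA$ is invertible, and $\cO$ is open.

Fix $k$, and put $Z = \Ker H^\sharp(k)$ and $d = \dim Z$. The restriction $D$ of $H^\sharp(k)$ to $Z^\perp$ is invertible. Write $B = (B_1, B_2)$ according to $\cH = Z \oplus Z^\perp$, and put $M' = M - B_2 D^{-1} B_2^*$. For $t \in [0, 1]$, consider
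$$
\cA_t = \begin{pmatrix}
M' + t^2 B_2 D^{-1} B_2^* & B_1 & tB_2 \\
B_1^* & 0 & 0 \\
tB_2^* & 0 & D
\end{pmatrix},
\qquad
G = \begin{pmatrix} M' & B_1 \\ B_1^* & 0 \end{pmatrix}.
$$
Then $\cA_1 = \cA(k, B, M)$ and $\cA_0 = G \oplus D$, and the Schur complement of $D$ in $\cA_t$ is $G$ for every $t$. Thus $\cA_1$ is invertible if and only if $G$ is, and in that case all $\cA_t$ are invertible. We may then compute $j$ along the segment from $1 \oplus 0 \oplus D$ to $\cA_0$, followed by $\cA_t$. This shows that $j$ is the number of negative eigenvalues of the finite matrix $G$.

If $G$ is invertible, then $B_1$ is injective. Suppose that $B_1$ is injective, and let $M''$ be the compression of $M'$ to $(\Img B_1)^\perp$. Using the isomorphism $B_1 : Z \to \Img B_1$ to eliminate the other blocks of $M'$, we see that $G$ is congruent to the direct sum of $M''$ and an invertible matrix with $d$ positive and $d$ negative eigenvalues. Therefore $(B, M) \in \cO_k$ if and only if $B_1$ is injective and $M''$ is invertible with exactly
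$$
p = m - \nu(k) - d
$$
negative eigenvalues. By \eqref{eq:bounds}, we have $0 \le p \le N - d$ and $d < N$.

The map $(B, M) \mapsto (B, M')$ is a homeomorphism of $X$, and $B \mapsto B_1$ is a linear surjection onto $\mathrm{Hom}(Z, \C^N)$. Hence $\cO_k$ is the product of a Banach space and a fibre bundle over the space of injections $Z \to \C^N$. The base is homotopy equivalent to the Stiefel manifold $\mathrm{U}(N)/\mathrm{U}(N-d)$, which is connected and simply connected because $d < N$. The fibre is the product of a vector space and the space of invertible Hermitian matrices of size $N - d$ with $p$ negative eigenvalues. It is homotopy equivalent to the Grassmannian $\mathrm{Gr}_p(\C^{N-d})$, which is non-empty, connected and simply connected. The homotopy exact sequence completes the proof.
\end{proof}

We use the following case of Michael's selection theorem \cite[Theorem 1.2]{Mic}. Let $U$ be a paracompact space of covering dimension at most $2$, and $Y$ a complete metric space. Let $\varphi$ be a lower semicontinuous map from $U$ to the non-empty closed subsets of $Y$. If the sets $\varphi(k)$ are path connected and simply connected and form an equi-$LC^1$ family, then there is a continuous map $\sigma : U \to Y$ with $\sigma(k) \in \varphi(k)$. Here \textit{equi-$LC^1$} means that every neighbourhood $V$ of a point of $\bigcup_k \varphi(k)$ contains a neighbourhood $V'$ such that, for all $k$, every map from $S^0$ or $S^1$ to $\varphi(k) \cap V'$ is null-homotopic in $\varphi(k) \cap V$.

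\begin{lem} \label{lem:section}
There is a smooth map $(B, M) : U \to X$ with $(B(k), M(k)) \in \cO_k$ for all $k \in U$.
\end{lem}

\begin{proof}
Being open in $T^2 \times X$, the space $Y = \cO$ admits a complete metric. The sets $\varphi(k) = \{ k \} \times \cO_k$ are closed in $Y$, and $\varphi$ is lower semicontinuous because $\cO$ is open. Each point of $\cO$ has arbitrarily small neighbourhoods which are products of a disk in $U$ and a ball in $X$. These meet each $\varphi(k)$ in a convex set, so the family is equi-$LC^1$. By Lemma \ref{lem:fibre} and Michael's theorem, there is a continuous map $\sigma : U \to X$ with $\sigma(k) \in \cO_k$.

As $\cO$ is open, there is a continuous function $\varepsilon > 0$ on $U$ such that $\cO_k$ contains the open ball of radius $\varepsilon(k)$ around $\sigma(k)$. Take a smooth partition of unity $\{ \chi_i \}$ on $U$ and points $k_i$ such that $\lVert \sigma(k) - \sigma(k_i) \rVert < \varepsilon(k)$ on the support of $\chi_i$. Then $\sum_i \chi_i \sigma(k_i)$ is the required map.
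\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realization}]
Take $(B, M)$ as in Lemma \ref{lem:section}. Let $\chi_1, \chi_2, \ldots \ge 0$ be smooth functions with compact supports in $U$, such that at each point of $U$ one of them is positive. Choose $\varepsilon_i > 0$ so small that $\varepsilon_i \chi_i$, $\varepsilon_i \chi_i B$ and $\varepsilon_i \chi_i M$ have $C^i$-norms at most $2^{-i}$, and put $\rho = \sum_i \varepsilon_i \chi_i$. Then $\rho > 0$ on $U$, and $\rho$, $\rho B$ and $\rho M$ extend by zero to smooth maps on $T^2$.

Identify $\cH$ with $\C^N \oplus \cH$ by splitting off the first $N/r$ layers and shifting the others. Because $H^\sharp(k)$ is a Toeplitz operator, it takes the form
$$
\begin{pmatrix} M_0(k) & B_0(k) \\ B_0(k)^* & H^\sharp(k) \end{pmatrix}.
$$
We define
$$
K = \begin{pmatrix} \rho^2 M - M_0 & \rho B - B_0 \\ \rho B^* - B_0^* & 0 \end{pmatrix},
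\quad \text{so that} \quad
H^\sharp_K = \begin{pmatrix} \rho^2 M & \rho B \\ \rho B^* & H^\sharp \end{pmatrix}.
$$
This is a boundary term of rank at most $2N$, and it is smooth if $\hat{H}$ is. If $h_n = 0$ for $\lvert n \rvert > L$, it is supported on the first $N/r + L$ layers. This proves (c).

On $S$ we have $H^\sharp_K = 0 \oplus H^\sharp$. On $U$, the operator
$$
\cA(k, tB, t^2M) = (t \oplus 1)\, \cA(k, B, M)\, (t \oplus 1)
$$
is invertible for every $t > 0$, and equals $H^\sharp_K(k)$ for $t = \rho(k)$. This proves (a). It also shows that, for $k \in U$, the segment from $1 \oplus H^\sharp(k)$ to $H^\sharp_K(k)$ has the spectral flow $-j(k, B(k), M(k)) = \nu(k) - m$. Now (b) follows from Lemma \ref{lem:sf} (b).
\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(1) Suppose that $F_K = S$ and $\rank K \le N$. For $k \in U$, the operator $K(k)$ is injective on $\Ker H^\sharp(k)$, so $d_0(k) \le N$. For a path $\gamma$ in $U$ we have $\sfl(H^\sharp_K \circ \gamma) = 0$, so Lemma \ref{lem:sf} (b), (c) give $\lvert \sfl(H^\sharp \circ \gamma) \rvert \le 2N$.

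Conversely, suppose that both suprema are finite. A loop can be traversed repeatedly, so the spectral flow of every loop in $U$ vanishes. Choose a base point in each component of $U$, and let $\nu(k)$ be the spectral flow of $H^\sharp$ along a path in $U$ from $k$ to the base point. This is a bounded index function, and Proposition \ref{prop:realization} applies.

(2) By Proposition \ref{prop:semianalytic}, $d_0$ is bounded on $U$, and there is a triangulation adapted to $K = 0$ in which $S$ is a subcomplex. If $F_K = S$, then Lemma \ref{lem:support} shows that $\cB(\hat{H})$ comes from $H_1(S, P)$.

Conversely, let $c = \sum_{e \not\subset P} c(e) e$ be a relative cycle in $S$ representing $\cB(\hat{H})$. By Theorem \ref{thm:analytic}, it is homologous to $f(H^\sharp)$. So there are integers $\nu(\tau)$, one for each positively oriented triangle $\tau \not\subset P$, such that $f(H^\sharp) - c = \partial \sum_\tau \nu(\tau) \tau$ modulo chains in $P$. We regard $\nu$ as a function on these open triangles. A positively oriented triangle lies on the left of its boundary, so
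\begin{equation} \label{eq:coefficients}
c(e) = - \sfl(H^\sharp \circ e^*) + \nu(e^*(0)) - \nu(e^*(1))
\end{equation}
for every edge $e \not\subset P$.

If $e \not\subset S$, then $c(e) = 0$, and \eqref{eq:coefficients} is the defining equation of an index function for the path $e^*$. That equation also holds for paths within an open triangle, by Lemma \ref{lem:sf} (a). Any path in $U$ with ends in open triangles is homotopic in $U$, with fixed ends, to a concatenation of paths of these two kinds. Hence $\nu$ extends from the open triangles in $U$ to an index function on $U$. It is constant on each open simplex, by Lemma \ref{lem:sf} (a), and therefore bounded. Proposition \ref{prop:realization} gives $K$ with $F_K = S$.

(3) Apply the last construction to the given cycle $c$. By Proposition \ref{prop:realization} (a), the triangulation is adapted to $K$. Since $S \backslash P$ has no interior point, both ends of $e^*$ lie in $U$ for every $e \not\subset P$. Proposition \ref{prop:realization} (b) and \eqref{eq:coefficients} now give $\mu_K(e) = c(e)$.
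\end{proof}

\subsection{Example}
\label{subsec:example}

The following examples mark the limits of the three theorems. For the model \eqref{eq:model}, it is shown in \cite[\S 2.1]{G} that $F_0 = \{ \lvert a \rvert \le 1,\ b = 0 \}$, and that $b(k)$ is a simple eigenvalue of $H^\sharp(k)$ when $\lvert a(k) \rvert < 1$. This also justifies the example in \S\ref{sec:introduction}. We start from the model of \cite{G} with
\begin{equation} \label{eq:basic}
a = 2 + \cos k_x + \cos k_y, \qquad b = \sin k_y.
\end{equation}
It has two non-degenerate Weyl points, of charges $\pm 1$, and its Fermi set is the segment $I = [\pi/2, 3\pi/2] \times \{ \pi \}$.

\medskip

The first example shows that Claim \ref{claim} fails for smooth Hamiltonians. In the coordinates $(x, y) = (k_x - \pi, k_y - \pi)$, we have $\lvert a \rvert < 1$ and $b = -\sin y$ on the square $Q = (-1/2, 1/2)^2$. Let $\chi : \R \to [0, 1]$ be smooth, equal to $1$ near $0$, and supported in $[-1/8, 1/8]$. Let $\Sigma$ be the closure in $Q$ of the curve
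$$
y = \tfrac{1}{8} \chi(x) \sin (1/x), \qquad x \neq 0.
$$
Then $Q \backslash \Sigma$ is the disjoint union of the open sets $Q_+$ above $\Sigma$ and $Q_-$ below it. As in the construction of $\rho$, there is a smooth function $\beta$ on $Q$ which is negative on $Q_+$, positive on $Q_-$ and zero on $\Sigma$. Outside $[-1/4, 1/4]^2$, it has the same sign as $b$. Let $\phi : T^2 \to [0, 1]$ be smooth, equal to $1$ on $[-1/4, 1/4]^2$ and compactly supported in $Q$, and replace $b$ by $\phi \beta + (1 - \phi) b$.

The new Hamiltonian is smooth, has the same set $W$, and is unchanged near $W$. Its Fermi set is $(I \backslash Q) \cup \Sigma$. This set is connected, as Theorem \ref{thm:continuous} (1) requires, but no path in it joins the two points of $P$. By \eqref{eq:boundary}, no singular relative cycle in $F_0$ represents $\cB(\hat{H})$.

\medskip

The second example shows that the homological condition does not suffice in Theorem \ref{thm:converse} for arbitrary closed sets. Keep the model \eqref{eq:basic}. Let $S$ be an arc which agrees with $I$ outside a small disk around one end $w$ of $I$, and which spirals into $w$ with infinitely many turns inside the disk. It represents $\cB(\hat{H})$. However, a path running between the turns of the spiral crosses $I$ as often as we like, always in the same direction. The spectral flow on $T^2 \backslash S$ is thus unbounded, and no boundary term of bounded rank has the Fermi set $S$. In contrast, every semianalytic arc homologous to $I$ relative to $P$ and containing $P$ is the Fermi set of a smooth boundary term on finitely many layers.

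\medskip

The third example shows that Assumption \ref{assumption} (b) cannot be omitted. Take $r = 1$, $\hat{H}(k, \theta) = 2 - \cos k_x - \cos k_y$ and $(K\psi)(n) = -e^{-n}\psi(n)$. Conditions (a) and (c) hold, and $W = \{ 0 \} \times S^1$. The Fermi set consists of the origin and the infinitely many circles $2 - \cos k_x - \cos k_y = e^{-n}$, so it is not semianalytic.

\section{Spectral analysis near the projected Weyl points}
\label{sec:spectral_analysis}

It remains to prove Proposition \ref{prop:semianalytic}. We first solve the equation $H^\sharp_K(k)\psi = 0$ among sequences of small exponential growth, where it is a Fredholm problem even for $k \in P$. We then show that square summability is a semialgebraic condition on finitely many analytic functions of $k$. Exponential weights and the continuation of generating functions are classical tools for Wiener--Hopf equations (cf.\ \cite{G-K}). For the discrete spectrum of analytic families of operators, real analytic geometry was used by G\'erard and Nier \cite{G-N}. Here the energy $0$ lies in the essential spectrum.

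After increasing $C$ and $\kappa < 1$ and shrinking the complex neighbourhood $\Omega$ of $T^2$ in Assumption \ref{assumption}, the functions $h_n$ and $K_{mn}$ are holomorphic on $\Omega$ and satisfy
\begin{equation} \label{eq:decay}
\lVert h_n(k) \rVert \le C \kappa^{\lvert n \rvert}, \qquad \lVert K_{mn}(k) \rVert \le C \kappa^{m+n}.
\end{equation}
So $H(k, z) = \sum_n h_n(k) z^n$ is holomorphic for $k \in \Omega$ and $\kappa < \lvert z \rvert < 1/\kappa$.

Fix $k_0 \in T^2$. By Assumption \ref{assumption} (b), the zeros of $\det H(k_0, \cdot)$ are isolated. Choose $\kappa < s < 1$ so that none of them lies on the boundary of the annulus
$$
\Lambda = \{ z \in \C \mid s < \lvert z \rvert < 1/s \}.
$$
The same is then true of $\det H(k, \cdot)$ for $k$ in a small complex ball $O$ around $k_0$, which we shrink as needed. Let $\cH_s \supset \cH$ be the Hilbert space of sequences with
$$
\lVert \psi \rVert_s^2 = \sum_{n \ge 0} s^{2n} \lVert \psi(n) \rVert^2 < \infty.
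$$

\begin{lem} \label{lem:reduction}
The matrix $(h_{m-n}(k) + K_{mn}(k))$ defines a holomorphic family of bounded operators $A(k)$ on $\cH_s$, and $A(k_0)$ is Fredholm. Put $Z = \Ker A(k_0)$ and $Z' = (\Img A(k_0))^\perp$. For $k \in O$, there are holomorphic families of linear maps $\Psi(k) : Z \to \cH_s$ and $\Phi(k) : Z \to Z'$ such that $\Psi(k)$ is injective and
$$
\Ker A(k) = \Psi(k)(\Ker \Phi(k)).
$$
\end{lem}

\begin{proof}
The unitary map $(\psi(n)) \mapsto (s^n \psi(n))$ from $\cH_s$ to $\cH$ transforms the matrix into $(s^{m-n} h_{m-n} + s^{m-n} K_{mn})$. The first term is the Toeplitz operator with the symbol $H(k, se^{i\theta})$. The blocks of the second are bounded by $C (s\kappa)^m (\kappa/s)^n$, so it is compact. By \eqref{eq:decay}, both are sums of series of holomorphic operator functions which converge uniformly in norm. The symbol is invertible at $k_0$, so $A(k_0)$ is Fredholm.

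The rest is the Lyapunov--Schmidt reduction. Let $\Pi$ be the orthogonal projection onto $\Img A(k_0)$. The restriction $A'(k) : Z^\perp \to \Img A(k_0)$ of $\Pi A(k)$ is invertible for $k$ near $k_0$. Put
$$
\Psi(k) v = v - A'(k)^{-1} \Pi A(k) v, \qquad \Phi(k) = (1 - \Pi) A(k) \Psi(k).
$$
Then $\Psi(k)$ is an isomorphism of $Z$ onto $\Ker \Pi A(k)$, and the assertion follows.
\end{proof}

For real $k$, we have $\Ker H^\sharp_K(k) = \cH \cap \Ker A(k)$. To describe this intersection, let $p(k, z)$ be the monic polynomial in $z$ whose roots are the zeros of $\det H(k, \cdot)$ in $\Lambda$, with multiplicity. The power sums of these zeros are
$$
\frac{1}{2\pi i} \int_{\partial \Lambda} z^j\, \frac{\partial_z \det H(k, z)}{\det H(k, z)}\, dz, \qquad j \ge 0.
$$
Hence the degree $\ell$ of $p$ is constant on $O$, and its coefficients are holomorphic in $k$. A real point $k \in O$ belongs to $P$ if and only if $p(k, \cdot)$ has a root on the unit circle.

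\begin{lem} \label{lem:poles}
There is a holomorphic family of linear maps $R(k)$, $k \in O$, from $Z$ to the $\C^r$-valued polynomials of degree less than $\ell$, with the following property. For real $k \in O \backslash P$ and $v \in \Ker \Phi(k)$, we have $\Psi(k) v \in \cH$ if and only if the rational function $R(k)v / p(k, \cdot)$ has no pole in $\lvert z \rvert < 1$.
\end{lem}

\begin{proof}
For any $v \in Z$, put $\psi = \Psi(k) v$ and
$$
g_m = \sum_{n \ge 0} h_{m-n}(k) \psi(n) \quad (m < 0), \qquad
g_m = - \sum_{n \ge 0} K_{mn}(k) \psi(n) \quad (m \ge 0).
$$
By \eqref{eq:decay} and the Cauchy--Schwarz inequality,
$$
\lVert g_m \rVert \le C \kappa^{\lvert m \rvert} \sum_{n \ge 0} \kappa^n \lVert \psi(n) \rVert
\le \frac{C \kappa^{\lvert m \rvert}}{\sqrt{1 - \kappa^2/s^2}}\, \lVert \psi \rVert_s.
$$
So $g(z) = \sum_{m \in \Z} g_m z^m$ is linear in $v$, and jointly holomorphic for $k \in O$ and $\kappa < \lvert z \rvert < 1/\kappa$. The function $u(z) = H(k, z)^{-1} g(z)$ is meromorphic in $z$ on this annulus, and has no pole on $\partial \Lambda$. By Cramer's rule, $p(k, z) u(z)$ is holomorphic near $\overline{\Lambda}$. Define
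$$
(R(k)v)(z) = \frac{1}{2\pi i} \int_{\partial \Lambda} \frac{p(k, \zeta) - p(k, z)}{\zeta - z}\, u(\zeta)\, d\zeta.
$$
This is a polynomial in $z$ of degree less than $\ell$, linear in $v$ and holomorphic in $k$. Cauchy's formula applied to $pu$ gives
$$
u(z) - \frac{(R(k)v)(z)}{p(k, z)} = \frac{1}{2\pi i} \int_{\partial \Lambda} \frac{u(\zeta)}{\zeta - z}\, d\zeta
$$
on $\Lambda$, and the right hand side is holomorphic there. So the poles of $R(k)v/p(k, \cdot)$ are exactly the poles of $u$ in $\Lambda$.

Now let $k \notin P$ be real and $v \in \Ker \Phi(k)$, so that $A(k)\psi = 0$. The series $\psi(z) = \sum_n \psi(n) z^n$ converges for $\lvert z \rvert < s$. On $\kappa < \lvert z \rvert < s$, the $m$th Laurent coefficient of $H(k, z)\psi(z)$ is $\sum_n h_{m-n}(k)\psi(n)$. This equals $g_m$, by definition if $m < 0$ and by $A(k)\psi = 0$ if $m \ge 0$. Hence $\psi(z) = u(z)$ on $\kappa < \lvert z \rvert < s$, and $u$ continues $\psi(z)$ meromorphically to the disk $\lvert z \rvert < 1/\kappa$. The continuation has no pole in $\lvert z \rvert \le s$, and none on $\lvert z \rvert = 1$ because $k \notin P$.

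If $\psi \in \cH$, then $\psi(z)$ is holomorphic in $\lvert z \rvert < 1$, so $u$ has no pole in $s < \lvert z \rvert < 1$. Conversely, if $u$ has no such pole, then $\psi(z)$ is holomorphic in a disk of radius greater than $1$. Then $\psi(n)$ decays exponentially, and $\psi \in \cH$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semianalytic}]
Let $\mathcal{X}$ be the finite-dimensional real affine space of triples $(\Phi, R, p)$, where $\Phi : Z \to Z'$ is linear, $R$ is a linear map from $Z$ to the $\C^r$-valued polynomials of degree less than $\ell$, and $p$ is a monic polynomial of degree $\ell$. For such a triple, consider the vector space
$$
V(\Phi, R, p) = \{ v \in Z \mid \Phi v = 0,\ Rv/p \text{ has no pole in } \lvert z \rvert < 1 \}.
$$
By Lemmas \ref{lem:reduction} and \ref{lem:poles}, for real $k \in O \backslash P$ we have
$$
d_K(k) = \dim V(\Phi(k), R(k), p(k, \cdot)) \le \dim Z.
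$$
Finitely many of the balls $O$ cover $T^2$, so (a) follows.

The function $Rv/p$ has no pole in $\lvert z \rvert < 1$ if and only if there are a scalar polynomial $p_1$ and a $\C^r$-valued polynomial $p_2$, both of degree at most $\ell$, such that $p_1 \cdot Rv = p \cdot p_2$ and $p_1(z) \neq 0$ for all $\lvert z \rvert < 1$. After separating real and imaginary parts, this is a first-order formula over the ordered field $\R$. So are the conditions that $V(\Phi, R, p)$ contains $j$ linearly independent vectors, and that $p$ has a root on the unit circle. By the Tarski--Seidenberg theorem \cite{BCR}, a set defined by such a formula is a finite Boolean combination of sets given by polynomial equations and inequalities.

Thus, within $O \cap T^2$, each set in (b) is the inverse image of such a Boolean combination under the real analytic map
$$
k \mapsto (\Phi(k), R(k), p(k, \cdot)) \in \mathcal{X}.
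$$
Since $k_0 \in T^2$ was arbitrary, this proves (b).

Finally, let $k_0 \notin P$. Then Lemma \ref{lem:reduction} also holds with $s = 1$, by the same proof, and $Z' = Z$ by self-adjointness. So $F_K$ is given near $k_0$ by the analytic equation $\det \Phi(k) = 0$. By the identity theorem, the interior of $F_K \backslash P$ is closed in $T^2 \backslash P$. If $P$ is finite, then $T^2 \backslash P$ is connected, and (c) follows.
\end{proof}

\end{document}
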